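\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Braids, mapping class groups, and cabling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A chain of curves on a surface determines a homomorphism
$\phi:\beta_{2g}\to\Gamma_{g,1}$ from the braid group to the mapping class
group. Song and Tillmann proved that $\phi$ vanishes in stable homology, as
conjectured by Harer. Their proof, and the shorter one of Segal and Tillmann,
rest on the theory of double loop spaces. We give a direct proof in ordinary
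homology, for all constant coefficients. A cancellation of cells shows that the
homology gained by adding a string is carried by braids whose strings travel in
pairs. These classes are seen to vanish by cutting the surface along the curves
that lie over the pairs.
\end{abstract}

\section{Introduction}

Write $\beta_n$ for the braid group with standard generators
$\sigma_1,\dots,\sigma_{n-1}$. Write $\Gamma_{g,r}$ for the mapping class group,
relative to the boundary, of the oriented surface $S_{g,r}$ of genus $g$ with $r$
boundary circles. Let $a_1,\dots,a_{2g-1}$ be the standard chain of simple closed
curves in $S_{g,1}$: consecutive curves cross once, and all other pairs are
disjoint. Sending $\sigma_j$ to the Dehn twist along $a_j$ gives a homomorphism
$$
\phi:\beta_{2g}\lra\Gamma_{g,1},
$$
and in the limit over $g$ a homomorphism $\phi:\beta_\infty\to\Gamma_\infty$.
The purpose of this paper is to give an elementary proof of the main theorem of
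\cite{SoT}.

\begin{thm}[Song--Tillmann]\label{main}
For every abelian group $A$ and every $i>0$, the map
$\phi_*:H_i(\beta_\infty;A)\to H_i(\Gamma_\infty;A)$ is zero.
\end{thm}

The case $A=\Z/2$ is Harer's conjecture. The statement for finite genus is
Corollary~\ref{finite}.

\bigskip\noindent
{\bf 1.2 Background:} Song and Tillmann extend $\phi$ to a monoidal functor of
2-categories, and deduce that $B\beta_\infty^+\to B\Gamma_\infty^+$ is a map of
double loop spaces. Segal and Tillmann \cite{SeT} reach this conclusion more
quickly by letting the little discs operad act on branched double covers; see
also \cite{BT2}. Both proofs then use that $B\beta_\infty^+\simeq\Omega^2S^3$ is
the free double loop space on a circle, and that $\Gamma_\infty$ is perfect. They
depend on the group completion theorem and on the recognition and approximation
theorems for iterated loop spaces.

None of this is used in the proof below, nor is any calculation of the homology
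of $\beta_n$. The one substantial theorem we quote is Harer stability, which the
earlier proofs also need in finite genus. For Theorem~\ref{main} we use only the
part that concerns boundary circles, as does Bianchi \cite{Bi} in his analogue for
symplectic coefficients.

\bigskip\noindent
{\bf 1.3 Strategy:} We induct on the number of strings. Replacing each string by
a pair of strings, which may twist around each other, gives the cabling map $c$
in the diagram
$$
\beta_k\overset{p}{\longleftarrow}\Z^k\rtimes\beta_k
\overset{c}{\lra}\beta_{2k}.
$$
There are two steps.
\begin{enumerate}
\item The homology of $\beta_n$ is spanned by that of $\beta_{n-1}$ together
with, if $n=2k$, the subgroup $c_*(\ker p_*)$. See Proposition~\ref{span}.
\item The map $\phi_*$ is zero on $c_*(\ker p_*)$. The reason is that cutting
along $a_1,a_3,\dots,a_{2k-1}$ and capping off the cuts leaves a cabled braid
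supported in two discs. See Proposition~\ref{kill}.
\end{enumerate}

The ingredients have a history. The cells in Step~1 are those of Fox and Neuwirth
\cite{FN}, used for homology by Fuks \cite{Fu} and Vainshtein \cite{V}. The
splitting obtained there is classical as an abstract isomorphism
\cite{BP,CCMM}, and over a field its relation to cabling can be read off from
F.~Cohen's calculations \cite{CLM}. The double cover in Step~2 is that of Birman
and Hilden, and its behaviour on clusters of an even number of branch points is
also the basis of \cite{SeT}. Lemma~\ref{cap} is a version of a result of
B\"odigheimer and Tillmann \cite{BT1}, which the appendix of \cite{SoT} applies to
a different homomorphism. Our contribution is to bring that lemma to bear on
$\phi$ itself, by means of cabling.

\section{Cells in configuration spaces}

From now on homology has coefficients in $A$ unless others are shown. The space
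$C_n$ of $n$-element subsets of $\mathbb C$ is a classifying space for $\beta_n$.
Let $\lambda=(n_1,\dots,n_r)$ be a sequence of positive integers with sum $n$. The
configurations that meet exactly $r$ vertical lines, with $n_j$ points on the
$j$-th line from the left, form a cell $e_\lambda$ of codimension $n-r$.

Let $F_d\subset C_n$ be the open set of configurations that meet at least $n-d$
vertical lines. Then $F_d\setminus F_{d-1}$ is a closed submanifold of $F_d$
whose components are the cells of codimension $d$. By the Thom isomorphism,
$H_*(F_d,F_{d-1})$ is concentrated in degree $d$. There it has one copy of $A$
for each such cell $e_\lambda$, carried by a small normal disc $[\lambda]$. As for
the skeleta of a CW complex, it follows that the groups
$$
K_d(n)=H_d(F_d,F_{d-1})
$$
form a chain complex with homology $H_*(C_n)$. Moreover $F_d$ carries all of
$H_d(C_n)$ and has no homology above degree $d$. The same holds for the local
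system $\tilde A$ on which a braid acts by the sign of its permutation, and we
denote that complex by $\tilde K(n)$.

We need to know very little about the differential of $K(n)$.

\begin{lem}\label{bdry}
The boundary $\partial[\lambda]$ is an integral combination of those $[\lambda']$
that arise by splitting one entry of $\lambda$ into two. If $a\geq2$ is even and
an entry $a+1$ is split into $(1,a)$, the coefficient is $\pm1$.
\end{lem}

\begin{proof}
Up to sign, the coefficient is the incidence number of $e_{\lambda'}$ with
$e_\lambda$. These cells are incident only when $e_\lambda$ is reached by merging
two adjacent lines. Orient each cell by listing the abscissae of its lines and
then the ordinates of its points, line by line and upwards on each line. In the
case at hand $e_{\lambda'}$ approaches $e_\lambda$ along $a+1$ sheets, one for
each point that can step off the line to the left. The sheet of the $j$-th point
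reorders the ordinates by a $j$-cycle. So the coefficient is
$\pm\sum_{j=1}^{a+1}(-1)^{j-1}=\pm1$.
\end{proof}

For $n\geq2$, the configurations with a unique rightmost point form an open set
homeomorphic to $C_{n-1}\times\R^2$. It is the union of the cells $e_\lambda$ for
which $\lambda$ ends in $1$. These $[\lambda]$ therefore span a subcomplex
$K'\subset K(n)$, whose inclusion induces the stabilisation map
$H_*(\beta_{n-1})\to H_*(\beta_n)$.

\section{The cabling map}

For $k\geq1$ let $T_k$ be the space of configurations $x\in C_k$ in which every
point is labelled by an angle $\theta\in\R/\pi\Z$. Forgetting the labels is a
bundle $p:T_k\to C_k$ whose fibre is a $k$-torus, oriented by an ordering of $x$.
Its Gysin map
$$
p^!:H_d(C_k;\tilde A)\lra H_{d+k}(T_k)
$$
takes a cycle to its full preimage. It is defined in the same way over any pair
of subspaces of $C_k$, is natural in the pair, and commutes with boundary maps up
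to sign. A class in $H_d(C_k;\tilde A)$ comes from $F_d$, and $H_{d+k}(F_d)=0$.
Hence
\begin{equation}\label{zero}
p_*\,p^!=0.
\end{equation}

Put $\varepsilon(x)=\frac1{10}\min\bigl(\{1\}\cup\{|z-z'|:z\neq z'\in x\}\bigr)$.
The \emph{cabling map} $c:T_k\to C_{2k}$ replaces each point $z\in x$, with label
$\theta$, by the two points
$$
z+\varepsilon(x)\bigl(|\cos\theta|\pm e^{i\theta}\bigr).
$$
The term $|\cos\theta|$ keeps one of them on the vertical line through $z$. Thus
the new configuration meets at least as many lines as $x$ does, that is,
\begin{equation}\label{filt}
c(p^{-1}F_d)\subset F_{d+k}.
\end{equation}

\begin{lem}\label{double}
The map $c_*p^!$ is induced by a map of complexes
$\tilde K_d(k)\to K_{d+k}(2k)$ that sends $[k_1,\dots,k_r]$ to
$\pm[2k_1,\dots,2k_r]$.
\end{lem}

\begin{proof}
By \eqref{filt}, $c_*p^!$ is defined on the relative groups $\tilde K_d(k)$. By
naturality it commutes with $\partial$ up to sign and induces the given map on
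homology.

Let $\lambda=(k_1,\dots,k_r)$ and $d=k-r$. Choose $x_0\in e_\lambda$ with its
points far apart and its lines far apart. Represent $[\lambda]$ by the disc $D$
in which the points of $x_0$ make small horizontal movements, the lowest point
on each line staying fixed. The image of $[\lambda]$ is represented by the
restriction of $c$ to $p^{-1}D=D\times(\R/\pi\Z)^k$.

Every configuration in $c(p^{-1}D)$ lies in $r$ disjoint vertical strips, which
contain $2k_1,\dots,2k_r$ points. It therefore lies in $F_{d+k-1}$ unless each
strip contains just one occupied line. This happens at a single point of
$p^{-1}D$, namely $x_0$ with all labels $\pi/2$, and that point maps to
$e_{2\lambda}$.

It remains to find the local degree there. The abscissae of the $2k$ points,
taken modulo a translation of each strip, are coordinates normal to
$e_{2\lambda}$. A point with abscissa $s$ and with $t=\varepsilon\cos\theta$
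produces an upper and a lower point, with abscissae
$$
(s+|t|+t,\ s+|t|-t).
$$
As a function of $(s,t)$ this is a homeomorphism of $\R^2$, and it is compatible
with translation in $s$. So the local degree is $\pm1$.
\end{proof}

\begin{prop}\label{span}
Let $n\geq2$. If $n$ is odd, stabilisation $H_i(\beta_{n-1})\to H_i(\beta_n)$ is
an isomorphism. If $n=2k$, stabilisation and $c_*p^!$ together give an
isomorphism
$$
H_i(\beta_{n-1})\oplus H_{i-k}(C_k;\tilde A)\lra H_i(\beta_n).
$$
\end{prop}

\begin{proof}
Let $K''\subset K(n)$ be spanned by the sequences with only even entries. It is
zero for odd $n$. For $n=2k$, Lemma~\ref{double} shows that it is a subcomplex and
identifies it with a shift of $\tilde K(k)$. So we must show that
$Q=K(n)/(K'\oplus K'')$ is acyclic.

The sequences that remain in $Q$ have an odd entry and do not end in $1$.
According as the last odd entry is greater than $1$ or equal to $1$, each has
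exactly one of the forms
$$
\mathrm{I}:\ (\mu,\,a+1,\,\nu),\qquad\qquad \mathrm{II}:\ (\mu,\,1,\,a,\,\nu).
$$
Here $a\geq2$ is even, $\mu$ is any sequence, $\nu$ is a sequence of even numbers,
and $\mu$ and $\nu$ may be empty. The notation matches the two types bijectively.
Call the sum of the entries of $\mu$ the \emph{height}.

Apply Lemma~\ref{bdry} to $[\mu,a+1,\nu]$. Splitting an entry of $\mu$, or
splitting an entry of $\nu$ into even parts, gives type I. Splitting $a+1$ as
(odd, even) also gives type I, except for the term $\pm[\mu,1,a,\nu]$. Every other
splitting increases the sum of the entries that precede the last odd one. Thus,
in $Q$,
$$
\partial[\mu,a+1,\nu]=\pm[\mu,1,a,\nu]+(\text{type I})
+(\text{type II of greater height}).
$$
Let $Q^{\mathrm I}$ be the span of type I. The composite
$Q^{\mathrm I}\overset{\partial}{\to}Q\to Q/Q^{\mathrm I}$ has a triangular matrix
with diagonal entries $\pm1$, so it is bijective. Hence $\partial$ is injective
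on $Q^{\mathrm I}$ and $Q=Q^{\mathrm I}\oplus\partial Q^{\mathrm I}$. Such a
complex is acyclic.
\end{proof}

\section{Cut surfaces and the map $\phi$}

We use Harer's theorem \cite{H} in the following form. The ranges are due to
Boldsen and Randal-Williams; see \cite[Theorem~A]{HVW}. (Capping is left inverse
to attaching a pair of pants along one circle, and the passage from $\Z$ to $A$
is the universal coefficient theorem.)

\begin{thm}[Harer stability]\label{harer}
For $r\geq1$, capping a boundary circle with a disc induces an isomorphism
$H_i(\Gamma_{h,r+1})\to H_i(\Gamma_{h,r})$ when $i\leq 2h/3$. The map
$H_i(\Gamma_{h,1})\to H_i(\Gamma_{h+1,1})$ is an isomorphism when
$i\leq(2h-2)/3$.
\end{thm}

Fix $g>k\geq1$, and regard $\beta_{2k}$ as the mapping class group of a disc
$\Delta$ with $2k$ marked points on a horizontal line. The double cover
$\tilde\Delta$, branched at these points, is a regular neighbourhood of
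$a_1\cup\dots\cup a_{2k-1}$ in $S=S_{g,1}$. The curve $a_j$ lies over the segment
from the $j$-th marked point to the next, and the half twist $\sigma_j$ lifts to
the Dehn twist along $a_j$. So $\phi$ lifts a mapping class to $\tilde\Delta$,
fixing the boundary, and extends it by the identity \cite[\S9.4]{FM}.

Enclose the consecutive pairs of marked points in disjoint discs
$\Delta_1,\dots,\Delta_k$ which, with their marked points, are translates of one
another. Let $P$ be the closure of their complement in $\Delta$. Over $\Delta_j$
lies an annulus $N_j$ with core $a_{2j-1}$. Each $\Delta_j$ contains two branch
points, so over $P$ lie two disjoint copies $P^+$ and $P^-$ of $P$. Identify the
annuli with one another by those lifts of the translations that respect the two
sheets.

The mod 2 intersection matrix of $a_1,a_3,\dots,a_{2k-1}$ with
$a_2,a_4,\dots,a_{2k}$ is triangular with unit diagonal. The first $k$ curves are
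therefore independent in $H_1(S;\Z/2)$, and removing the annuli leaves a connected
surface $S_{g-k,2k+1}$.

Consider the homeomorphisms of $S$ that fix $\partial S$ and permute the $N_j$ by
the chosen identifications. Let $G$ be the group of path components of this
group. There are homomorphisms
$$
\Gamma_{g,1}\overset{u}{\longleftarrow}G
\overset{v}{\lra}\Gamma_{g-k,1}\times\Sigma_k.
$$
The map $u$ forgets the annuli. The map $v$ replaces each annulus by two discs,
and records in the symmetric group $\Sigma_k$ how the annuli were permuted.

\begin{lem}[cf.\ \cite{BT1}]\label{cap}
For fixed $i$ and $k$ and large $g$, the map $v$ induces an isomorphism on $H_i$.
\end{lem}

\begin{proof}
There is a map of extensions
$$
\begin{CD}
1@>>>\Gamma_{g-k,2k+1}@>>>G@>>>\Sigma_k@>>>1\\
@.@VVV@VVvV@|@.\\
1@>>>\Gamma_{g-k,1}@>>>\Gamma_{g-k,1}\times\Sigma_k@>>>\Sigma_k@>>>1.
\end{CD}
$$
The left vertical map caps $2k$ circles. By Theorem~\ref{harer} it is a homology
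isomorphism in degrees up to $i+1$ once $g$ is large. Now compare the
Lyndon--Hochschild--Serre spectral sequences.
\end{proof}

\begin{prop}\label{kill}
If $y\in H_i(T_k)$ and $p_*y=0$, then $\phi_*c_*y=0$ in $H_i(\Gamma_\infty)$.
\end{prop}

\begin{proof}
The torus bundle $p$ has a section, given by the labels $0$. So $T_k$ is a
classifying space for $\Z^k\rtimes\beta_k$. Under $c$, the $j$-th generator $t_j$
of $\Z^k$, suitably oriented, goes to $\sigma_{2j-1}$. A braid $b\in\beta_k$ goes
to the class of the homeomorphism $f_b$ of $\Delta$ obtained by sliding the discs
$\Delta_j$ along $b$ by translations. We define
$$
\psi:\Z^k\rtimes\beta_k\lra G
$$
as follows. The element $\psi(b)$ acts as $f_b$ on both $P^+$ and $P^-$, permutes
the annuli accordingly, and is the identity outside $\tilde\Delta$. The element
$\psi(t_j)$ is the Dehn twist along a curve in $P^+$ parallel to the boundary
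circle $P^+\cap N_j$. The assignment $b\mapsto\psi(b)$ is a homomorphism. The
twists $\psi(t_j)$ commute, and conjugation by $\psi(b)$ permutes them as $b$
permutes the discs. Hence $\psi$ is a homomorphism.

Now $\psi(b)$ is the lift of $f_b$, and the curve defining $\psi(t_j)$ is isotopic
in $S$ to $a_{2j-1}$. Therefore $u\psi=\phi c$.

When the annuli are replaced by discs, $P^+$ and $P^-$ become two disjoint discs.
Every element in the image of $\psi$ is then supported in these two discs, and so
is isotopic to the identity by Alexander's trick. Thus $v\psi$ is the composite
\begin{equation}\label{factor}
\Z^k\rtimes\beta_k\overset{p}{\lra}\beta_k\lra\Sigma_k
=\{1\}\times\Sigma_k\subset\Gamma_{g-k,1}\times\Sigma_k.
\end{equation}
It follows that $v_*\psi_*y=0$. For large $g$, Lemma~\ref{cap} gives $\psi_*y=0$,
and so $\phi_*c_*y=u_*\psi_*y=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
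Let $i>0$. We show by induction on $n$ that $H_i(\beta_n)\to H_i(\Gamma_\infty)$ is
zero. The group $\beta_1$ is trivial. For $n\geq2$, Proposition~\ref{span} writes
any class as the sum of a class from $\beta_{n-1}$ and, if $n$ is even, a class
$c_*p^!w$. The first maps to zero by induction. The second maps to zero by
\eqref{zero} and Proposition~\ref{kill}. Finally, $H_i(\beta_\infty)$ is the direct
limit of the $H_i(\beta_n)$.
\end{proof}

The second half of Theorem~\ref{harer} now gives the statement in finite genus.

\begin{cor}\label{finite}
The map $\phi_*:H_i(\beta_{2g};A)\to H_i(\Gamma_{g,1};A)$ is zero for
$0<i\leq(2g-2)/3$, and in particular for $0<i<g/2$. In every positive degree its
image vanishes after stabilisation.
\end{cor}

\begin{rem}
The earlier proofs also show that $B\beta_\infty\to B\Gamma_\infty^+$ is
null-homotopic. This refinement can be recovered from the same two steps if one
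admits spectra and Tillmann's theorem \cite{T} that $B\Gamma_\infty^+$ is an
infinite loop space. For a spectrum $X$ let
$E_k(X)=\tilde C_{k+}\wedge_{\Sigma_k}X^{\wedge k}$, where $\tilde C_k$ is the
ordered configuration space. Then $\Sigma^\infty T_{k+}=E_k(\Sigma^\infty S^1_+)$.
The summand $S^1$ of $\Sigma^\infty S^1_+\simeq S^0\vee S^1$ gives a map
$\tau:E_k(S^1)\to\Sigma^\infty T_{k+}$ that induces $p^!$ and satisfies
$p\tau\simeq0$. By Proposition~\ref{span} with $A=\Z$, the maps $c\tau$ form an
equivalence $\bigvee_{k\geq1}E_k(S^1)\to\Sigma^\infty B\beta_\infty$. Each
$E_k(S^1)$ is finite, and for large $g$ the map $\Sigma^\infty Bv$ is highly
connected by Lemma~\ref{cap}. So \eqref{factor} gives $\psi\tau\simeq0$, whence
$\phi c\tau\simeq0$. Thus $B\phi$ is stably null, and a stably null map to an
infinite loop space is null-homotopic.
\end{rem}

\end{document}
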